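\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kde}{\textnormal{\textsc{kde}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Complexity of Scanning a Kernel Range Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To \emph{scan} a kernel range space on points $x_1,\dots,x_n\in\R^d$ is to find a query $p\in\R^d$ that maximizes $\frac1n\sum_i\psi_i(K(p,x_i))$ up to additive error $\eps$, where the $\psi_i$ are scores with three bounded derivatives. Kernel spatial scan statistics and the $L_\infty$ distance between two kernel density estimates are problems of this form. Enumerating a kernel $\eps$-cover solves them with $2^{\tilde O(1/\eps^2)}$ candidates.

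We determine the complexity of scanning. For every kernel with smoothness order $s\le3$ it is $2^{\tilde\Theta(\eps^{-2/s})}$: we give an algorithm with this run time, up to a factor $d$, and a matching lower bound under the randomized Exponential Time Hypothesis. The exponent of $1/\eps$ is $2$ for the Epanechnikov and triangle kernels, $1$ for the quartic kernel, and $2/3$ for the triweight, Gaussian and Laplace kernels. The same method minimizes any smooth, non-convex empirical risk of a bounded linear predictor in time $d\cdot2^{\tilde O(\eps^{-2/3})}$. It also builds kernel $\eps$-covers in time linear in $d$, which answers a question of Phillips and Pourmahmood-Aghababa.
\end{abstract}

\noindent\textbf{Keywords:} Kernel range space, $\eps$-Cover, Scan statistic, Exponential Time Hypothesis.

\section{Introduction}

A \emph{kernel range space} $(X,K)$ consists of a point set $X=\{x_1,\dots,x_n\}\subset\R^d$ and a kernel, such as the Gaussian $K(p,x)=\exp(-\|p-x\|^2)$. A query $p\in\R^d$ is a soft range that contains $x_i$ to the extent $K(p,x_i)\in[0,1]$. Many tasks ask for the best such range. Each point has a \emph{score} $\psi_i:[0,1]\to\R$, and one wants to maximize
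\begin{equation}\label{eq:F}
F_X(p)=\frac1n\sum_{i=1}^n\psi_i(K(p,x_i))
\end{equation}
up to additive error $\eps$. We call this \emph{scanning}, after spatial scan statistics~\cite{Kul,HMP}.

Phillips and Pourmahmood-Aghababa~\cite{PP} showed that the number of ranges to examine need not grow with $n$ or $d$. An \emph{$\eps$-cover} is a set $Q\subset\R^d$ such that every $p$ has some $q\in Q$ with
\[
d^X_\triangle(p,q)=\frac1n\sum_{i=1}^n|K(p,x_i)-K(q,x_i)|\le\eps .
\]
They proved that the common kernels have $\eps$-covers of size $2^{\tilde O(1/\eps^2)}$, where a tilde hides powers of $\log(1/\eps)$. Scanning was a main motivation for this result. However, their construction takes time exponential in $d$, and they asked whether this can be avoided. Behind that question is a more basic one: how long does it take to scan in high dimensions, and is the size of a cover the answer?

\subparagraph*{Our Results.}
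The answer depends on one number, the \emph{order} $s\in(0,3]$ of the kernel, which measures its smoothness (Section~\ref{sec:prelim}). For every standard kernel of order $s$, we scan in time
\[
d\cdot(1/\eps)^{O(\eps^{-2/s})}
\]
(Theorem~\ref{thm:upper}). For every such kernel, the randomized Exponential Time Hypothesis (ETH) implies that time $2^{\tilde\Omega(\eps^{-2/s})}$ is needed (Theorem~\ref{thm:lower}). This settles the complexity of scanning for all seven kernels listed in~\cite{PP}; see Table~\ref{tab}. Enumerating a cover is optimal for kernels with a kink, such as the Epanechnikov kernel. For the Gaussian kernel the exponent $1/\eps^2$ drops to its cube root. No smaller cover could give this gain, since any candidate list that is fixed before the scores are known has size $2^{\Omega(1/\eps^2)}$ (Example~\ref{ex}).

An important special case is the \emph{KDE distance} $\sup_p|\kde_{X^+}(p)-\kde_{X^-}(p)|$ between two point sets, where $\kde_X(p)=\frac1{|X|}\sum_{x\in X}K(p,x)$. It corresponds to linear scores. Our lower bound holds already in this case for all kernels of order less than $3$, and for the triweight kernel. For smoother kernels we do not settle this special case. For the Gaussian we show that its exponent is between $1/2$ and $2/3$ (Theorem~\ref{thm:gauss}).

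\subparagraph*{Overview of Techniques.}
After guessing the data point nearest to the best query, and its distance, we must maximize an average of smooth functions $\phi_i(\ip{a_i}p)$ over the unit sphere. We guess $O(m)$ coordinates of $p$, in a basis that is built as we go. The unknown remainder $y$ then has all inner products $\ip{a_i}y$ of size $O(m^{-1/2})$, so a quadratic Taylor polynomial in $y$ has error $O(m^{-3/2})$. A semidefinite program can optimize the quadratic term, but its rounding uses random signs and loses the linear term. The main step is to choose the basis so that this linear term is also $O(m^{-3/2})$. It gains one factor $m^{-1/2}$ from each of three kinds of basis vectors: principal components, data points, and gradients.

For the lower bound we take a fourth difference of the kernel at the place where it is largest. This function may be large in many other places too. We average it over dilations, which leaves a single narrow peak. Such a peak tests a linear equation in the coordinates of the query, and these tests encode Max-Cut.

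Several ingredients are classical. The greedy choice of a basis is an energy increment argument, as in Frieze and Kannan~\cite{FK}. Rounding by random signs in an eigenbasis is the method of Nemirovski, Roos and Terlaky~\cite{NRT}. Our treatment of smoothness uses Steklov means and Marchaud's argument~\cite{DL}.

\subparagraph*{Implications.}
In the Bernoulli scan statistic of Han, Matheny and Phillips~\cite{HMP}, a point $x$ is marked with probability $\alpha K(p,x)+\beta(1-K(p,x))$, and one maximizes the average log-likelihood. Their algorithm is for the plane. If the rates $\alpha,\beta$ are bounded away from $0$ and $1$, we can place them on a grid and scan once for each pair. With the Gaussian kernel this takes time $d\cdot2^{\tilde O(\eps^{-2/3})}$ in any dimension. The same bound holds for measuring the error of a proposed KDE coreset, a task studied by Zheng and Phillips~\cite{ZP}. We also construct $\eps$-covers in time linear in $d$ (Corollary~\ref{cor:cover}).

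\subsection{Connection to Mode Finding and Risk Minimization}

When all scores are $\psi_i(y)=y$, scanning finds the mode of a kernel density estimate. Dimension-free algorithms for this were given by Shenmaier~\cite{She}, Lee \emph{et al.}~\cite{LLMPT} and Luo \emph{et al.}~\cite{LMW}. They use the fact that moving the query closer to all data points cannot lower the objective. This fails for scores of both signs. Luo \emph{et al.} also prove that mode finding is NP-hard for the discontinuous box kernel.

Our problem on the sphere is empirical risk minimization for a linear predictor with a non-convex loss. For Lipschitz losses, Zhang \emph{et al.}~\cite{ZLWJ} solve it in time $2^{\tilde O(1/\eps^2)}\poly(n,d)$. Goel \emph{et al.}~\cite{GKMR} give a conditional lower bound, exponential in $1/\eps^2$, for fitting one ReLU. Improper learners, which may output a different kind of predictor, can be faster~\cite{SSS}. For proper minimization of general smooth losses we know of no earlier bound with exponent $2/3$ (Corollary~\ref{cor:erm}).

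\section{Preliminaries: Kernels, Smoothness, and Scanning}\label{sec:prelim}

We write $K(p,x)=g(\|p-x\|^2)$, where the \emph{profile} $g:[0,\infty)\to[0,1]$ is not identically zero. Adapting~\cite{PP}, we call $K$ \emph{standard} if it is an $L$-Lipschitz function of $\|p-x\|$, and $K(p,x)\le\eps$ whenever $\|p-x\|\ge r$, for a \emph{critical radius} $r=r(\eps)\le\poly(1/\eps)$. We assume that $L,r\ge1$ and that $g$ can be evaluated in polynomial time. The kernel is fixed, and constants may depend on it.

Let $\Delta_\theta g(t)=g(t+\theta)-g(t)$. The $k$th \emph{relative modulus of smoothness} is
\[
\omega_k(h)=\sup\{|\Delta^k_\theta g(t)|:\ t>0,\ 0<\theta\le ht\}.
\]
We say that $K$ has \emph{order} $s\in(0,3]$ if $\omega_3(h)=\Theta(h^s)$ as $h\to0$. Since $\omega_3(2h)\le8\omega_3(h)$ and $g$ is not a quadratic, we always have $\omega_3(h)=\Omega(h^3)$. So $K$ has order $3$ whenever $t^3g'''(t)$ is bounded. This allows a cusp at the origin, as in the Laplace kernel. The compactly supported kernels in Table~\ref{tab} have $t^3g'''(t)$ bounded except at the end $t_1$ of their support, where the $s$th derivative jumps. For them $|\Delta_\theta^kg(t_1-\theta)|=g(t_1-\theta)$, and both $\omega_3(h)$ and $\omega_4(h)$ are $\Theta(h^s)$.

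\begin{table}[ht]
\centering\small
\begin{tabular}{llccc}
\hline
\textbf{Kernel} & Profile $g(t)$ & Order $s$ & Scanning & KDE distance\\ \hline
Epanechnikov & $(1-t)_+$ & $1$ & $2$ & $2$\\
Triangle & $(1-\sqrt t)_+$ & $1$ & $2$ & $2$\\
Truncated Gaussian & $(e^{-t}-\tau)_+/(1-\tau)$ & $1$ & $2$ & $2$\\
Quartic & $(1-t)_+^2$ & $2$ & $1$ & $1$\\
Triweight & $(1-t)_+^3$ & $3$ & $2/3$ & $2/3$\\
Gaussian & $e^{-t}$ & $3$ & $2/3$ & in $[1/2,2/3]$\\
Laplace & $e^{-\sqrt t}$ & $3$ & $2/3$ & at most $2/3$\\
Cauchy & $1/(1+t)$ & $3$ & $2/3$ & at most $2/3$\\ \hline
\end{tabular}
\caption{The last two columns give the exponent $c$ in the run time $2^{\tilde\Theta(\eps^{-c})}$, under ETH.}
\label{tab}
\end{table}

\subsection{Scores and Scanning}

A function $\phi$ on an interval is \emph{$B$-smooth} if $|\phi|,|\phi'|,|\phi''|\le B$ and $\phi''$ is $B$-Lipschitz. A \emph{score} is a $1$-smooth function on $[0,1]$ that we can evaluate, along with its first two derivatives. Given a multiset $X$, scores $\psi_i$ and $\eps\in(0,1/2)$, a \emph{scan} returns a point $p$ with $F_X(p)\ge\sup F_X-\eps$.

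Run times count operations on real numbers, and we assume that we can sample from $X$. Our algorithms need integrals, eigenvectors and solutions of semidefinite programs only to inverse polynomial accuracy, so we treat these as exact.

The next example shows that a fast scan has to choose its candidates after it sees the scores.

\begin{example}\label{ex}
Let $K$ be Gaussian, $X=\{\pm e_1,\dots,\pm e_d\}$ and $\eps=e^{-2}/\sqrt d$. For $\xi\in\{-1,1\}^d$ give $\pm e_i$ the score $y\mapsto\pm\xi_iy$. Then
\[
F_X(p)=\frac{e^{-1-\|p\|^2}}d\sum_{i=1}^d\xi_i\sinh(2p_i),
\]
so $F_X(\xi/\sqrt d)\ge2\eps$. Now fix $q$ and let $\xi$ be random. Since $\sinh^2(2z)\le4z^2e^{4z^2/3}$, the squares of the coefficients of the $\xi_i$ in $F_X(q)$ sum to $O(1/d^2)$. Hoeffding's inequality gives $\Pr[F_X(q)\ge\eps]\le2^{-\Omega(d)}$. So a list that contains a valid answer for every $\xi$ has size $2^{\Omega(1/\eps^2)}$.
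\end{example}

\section{Reducing the Number of Points and Smoothing the Kernel}

We first remove the dependence on $n$. The proof extends the Rademacher argument that~\cite{PP} use for positive definite kernels.

\begin{lemma}\label{lem:sample}
Let $K$ be standard, and let $S$ be a sample of $\lceil(Lr/\eps)^2\rceil$ independent random points of $X$, with their scores. With probability at least $0.9$, for all $p,q\in\R^d$,
\[
|F_X(p)-F_S(p)|=O(\eps)\qquad\text{and}\qquad|d^X_\triangle(p,q)-d^S_\triangle(p,q)|=O(\eps).
\]
\end{lemma}
\begin{proof}
We use three facts about the Rademacher complexity $\mathfrak R=\E\sup_f\frac1{|S|}\sum_{x\in S}\xi_xf(x)$ of a class of functions~\cite{MRT,MZ}. The unit ball of the Hilbert space of a positive definite kernel bounded by $1$ has $\mathfrak R\le|S|^{-1/2}$. Applying a $\Lambda$-Lipschitz map to the values, possibly a different one at each point, multiplies $\mathfrak R$ by at most $\Lambda$. For a class with values in $[-1,1]$, all sample means are within $O(\mathfrak R+|S|^{-1/2})$ of the true means, with probability $0.95$.

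Replace the distance $\|p-x\|$ in the kernel by $\min(\|p-x\|,r)$. This changes each kernel value by at most $\eps$. The new kernel is an $eLr$-Lipschitz function of $\exp(-\|p-x\|/r)$, which is positive definite. So the classes $\psi_i(K(p,x_i))$ and $|K(p,x_i)-K(q,x_i)|$, formed with the new kernel, have $\mathfrak R\le2eLr|S|^{-1/2}=O(\eps)$.
\end{proof}

Next we replace a kernel of order $s$ by a smooth kernel with large derivatives. We use Whitney's theorem~\cite{Whi}: a continuous function on a closed interval, all of whose third differences within the interval are at most $\omega$ in absolute value, is within $O(\omega)$ of a quadratic.

\begin{lemma}\label{lem:smooth}
Let $K$ have order $s$, let $0<h\le1$, and put $B=h^{s-3}\ge1$. There is a smooth function $g_h:(0,\infty)\to[0,1]$ such that for all $t>0$,
\[
|g_h(t)-g(t)|=O(h^s)\qquad\text{and}\qquad|t^jg_h^{(j)}(t)|=O(B^{j/3})\quad(j=1,2,3).
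\]
\end{lemma}
\begin{proof}
Let $\zeta$ be a random variable with a fixed smooth density $\varphi$ supported inside $(0,1)$. Define
\[
Tg(t)=\E\big[3g(t+h\zeta t)-3g(t+2h\zeta t)+g(t+3h\zeta t)\big]=g(t)+\E\Delta^3_{h\zeta t}g(t).
\]
Then $|Tg-g|\le\omega_3(h)$. The three terms are multiples of $\int g(v)\frac1{jht}\varphi(\frac{v/t-1}{jh})\,dv$ for $j=1,2,3$. Differentiating under the integral shows that, for any continuous $f$,
\[
|(Tf)'''(t)|=O\big((ht)^{-3}\big)\cdot\max_{[t,\,t+3ht]}|f| .
\]
The operator $T$ fixes quadratics. Take $f=g-P$, where $P$ is Whitney's quadratic on $[t,t+3ht]$. This gives $|t^3(Tg)'''(t)|=O(\omega_3(h)/h^3)=O(B)$.

On $[t,t+B^{-1/3}t]$ the bounded function $Tg$ is therefore within $O(1)$ of its quadratic Taylor polynomial at $t$. That polynomial is then $O(1)$ on the interval, and this bounds its coefficients as claimed for $j=1,2$. Finally, let $g_h=(Tg+\omega_3(h))/(1+2\omega_3(h))$.
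\end{proof}

\section{An Upper Bound on Scan Time for High Dimensions}

We begin with a problem on the unit sphere. Let $a_1,\dots,a_n\in\R^d$ have norm at most $1$, let $\phi_1,\dots,\phi_n$ be $B$-smooth on $[-1,1]$, and put
\[
G(p)=\frac1n\sum_{i=1}^n\phi_i(\ip{a_i}p).
\]
This function is $B$-Lipschitz on the unit ball. Fix an integer $m\ge2$ and let $\eta=m^{-1/2}$.

A \emph{frame} is an orthonormal sequence $v_1,\dots,v_k$ with $k\le2m$, together with coordinates $c_1,\dots,c_k\in m^{-3}\mathbb Z$ such that $\sum_jc_j^2\le1$. We denote it by $(U,u)$, where $U$ is the span of the $v_j$ and $u=\sum_jc_jv_j$. The frame \emph{fits} a unit vector $p$ if each $c_j$ is $\ip p{v_j}$ rounded towards zero. In that case the orthogonal projection $P_Up$ satisfies
\begin{equation}\label{eq:fit}
\|P_Up-u\|\le m^{-2}\qquad\text{and}\qquad0\le\|P_Up\|^2-\|u\|^2\le2m^{-2}.
\end{equation}

\begin{lemma}\label{lem:frames}
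In time $(nm)^{O(m)}\poly(d)$ we can list $(nm)^{O(m)}$ frames with the following property. For every unit vector $p$, some listed frame $(U,u)$ fits $p$, and $y=p-P_Up$ satisfies
\[
\textnormal{(i)}\ \ |\ip{a_i}y|\le2\eta\ \text{ for all }i,\qquad\qquad\textnormal{(ii)}\ \ |\ip{\nabla G(u)}y|\le2B\eta^3 .
\]
\end{lemma}
\begin{proof}
Every frame starts with the top $\min(m,d)$ eigenvectors of $\frac1n\sum_ia_ia_i^\top$, with any coordinates. This matrix has trace at most $1$. So every unit vector $v$ orthogonal to these eigenvectors has
\begin{equation}\label{eq:pca}
\frac1n\sum_i|\ip{a_i}v|\le\Big(\frac1n\sum_i\ip{a_i}v^2\Big)^{1/2}\le\eta .
\end{equation}
To \emph{extend} a frame $(U,u)$, choose $z\in\{a_1,\dots,a_n,\nabla G(u)\}$ with $z\notin U$, and append the unit vector $v$ in the direction of $z-P_Uz$, with any coordinate. We list all frames obtained by at most $m$ extensions. There are $(nm)^{O(m)}$ of them.

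Given $p$, start with the initial frame that fits $p$. While some extension has $|\ip pv|>\eta$, perform it, with the coordinate that fits $p$. The appended vectors are orthonormal, so this happens at most $m-1$ times. Let $(U',u')$ be the result and $y'=p-P_{U'}p$. Since the process has stopped,
\[
|\ip{a_i}{y'}|=|\ip{a_i-P_{U'}a_i}p|\le\eta\qquad\text{for all }i .
\]
If $\nabla G(u')\in U'$, this frame satisfies (i) and (ii).

Otherwise extend once more, by $z=\nabla G(u')$, to obtain a frame $(U,u)$ that fits $p$. The new vector $v$ has $|\ip pv|\le\eta$. Since $y=y'-\ip pvv$, we get (i). Moreover $u-u'=cv$ with $|c|\le\eta$, and $\nabla G(u')\in U$ is orthogonal to $y$. Hence, by (i) and \eqref{eq:pca},
\[
|\ip{\nabla G(u)}y|=|\ip{\nabla G(u)-\nabla G(u')}y|
\le\frac1n\sum_iB\,|c|\,|\ip{a_i}v|\,|\ip{a_i}y|\le2B\eta^3 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sphere}
In deterministic time $(nm)^{O(m)}\poly(d)$ we can compute a set $Q$ of unit vectors such that, for every unit vector $p$,
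\begin{itemize}
\item[(a)] some $q\in Q$ has $G(q)\ge G(p)-O(Bm^{-3/2})$, and
\item[(b)] some $q\in Q$ has $\frac1n\sum_i|\ip{a_i}{p-q}|=O(m^{-1/2})$.
\end{itemize}
\end{theorem}
\begin{proof}
For each frame $(U,u)$ from Lemma~\ref{lem:frames}, let $H=\nabla^2G(u)$. Maximize $\tr(HY)$ over positive semidefinite matrices $Y$ with range in $U^\perp$, subject to
\[
1-2m^{-2}\le\|u\|^2+\tr Y\le1\qquad\text{and}\qquad a_i^\top Ya_i\le4\eta^2\ \text{ for all }i .
\]
Skip the frame if this is infeasible. Otherwise write the optimum as $Y=\sum_l\lambda_lf_lf_l^\top$ with the $f_l$ orthonormal, and put
\[
w=\sum_l\xi_l\sqrt{\lambda_l}\,f_l,\qquad q=\frac{u+w}{\|u+w\|}.
\]
Here the $\xi_l$ are $4$-wise independent uniform signs, from a sample space of size $O(d^2)$~\cite{ABI}. Add all outcomes $q$ to $Q$.

Every outcome has $\|u+w\|^2=\|u\|^2+\tr Y$. So $u+w$ lies in the unit ball, within $2m^{-2}$ of $q$. Also $\E w=0$, $\E ww^\top=Y$, and $\E\ip{a_i}w^4\le3(a_i^\top Ya_i)^2$. Thus $\E|\ip{a_i}w|^3=O(\eta^3)$, and Taylor's theorem gives
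\begin{equation}\label{eq:round}
\E G(q)\ge G(u)+\tfrac12\tr(HY)-O(B\eta^3).
\end{equation}

Now take the frame that Lemma~\ref{lem:frames} provides for $p$. By \eqref{eq:fit} and (i), the matrix $yy^\top$ is feasible, so $\tr(HY)\ge y^\top Hy$. The point $u+y$ lies in the unit ball, within $m^{-2}$ of $p$. By Taylor's theorem, with (ii) for the linear term and (i) for the remainder,
\[
G(p)\le G(u)+\tfrac12y^\top Hy+O(B\eta^3).
\]
Together with \eqref{eq:round} this proves (a). Part (b) follows from
$\E|\ip{a_i}{p-q}|\le|\ip{a_i}y|+\E|\ip{a_i}w|+3m^{-2}=O(\eta)$.
\end{proof}

\begin{corollary}\label{cor:erm}
Let $\|a_i\|\le1$ and let the losses $\ell_i$ be $O(1)$-smooth. With probability $0.9$ we can minimize $\frac1n\sum_i\ell_i(\ip{a_i}p)$ over $\|p\|\le1$, up to additive error $\eps$, in time $d\cdot(1/\eps)^{O(\eps^{-2/3})}$.
\end{corollary}
\begin{proof}
By the facts quoted in Lemma~\ref{lem:sample}, applied to the linear kernel, a sample of $O(1/\eps^2)$ points suffices. Restrict to their span, and add an unused coordinate to turn the ball into a sphere. Apply Theorem~\ref{thm:sphere} with $\phi_i=-\ell_i$ and $m=\Theta(\eps^{-2/3})$.
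\end{proof}

\subsection{Input-Size and Dimension-Free Bound for Scan Time}

We now return to kernels. The next observation confines the query to a few spheres.

\begin{lemma}\label{lem:anchor}
Let $S\subset\R^d$ be finite. For every query there is another query whose kernel values on $S$ differ from those of the first by at most $2\eps$, and whose distance to $S$ is a multiple of $\eps/L$ in $[0,r]$.
\end{lemma}
\begin{proof}
Move the query straight towards a nearest point of $S$, which remains nearest. While the distance is at least $r$, all kernel values lie in $[0,\eps]$. A further move of length at most $\eps/L$ changes them by at most $\eps$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $K$ be a standard kernel of order $s$. For any $X\subset\R^d$ and any scores, we can scan in time $d\cdot(1/\eps)^{O(\eps^{-2/s})}$, with success probability $0.9$.
\end{theorem}
\begin{proof}
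It is enough to obtain error $O(\eps)$. Replace $X$ by the sample $S$ of Lemma~\ref{lem:sample}. Restrict queries to the span of $S$ and one more orthogonal direction, if there is one. Every query has the same distances to $S$ as some query in this subspace. After this step, which takes time $d\cdot\poly(1/\eps)$, the number of points and the dimension are both $\poly(1/\eps)$.

By Lemma~\ref{lem:anchor} there is an $O(\eps)$-optimal query $p^*$ whose distance $\rho$ to its nearest point $x_0\in S$ is a multiple of $\eps/L$ in $[0,r]$. We try all $\poly(1/\eps)$ pairs $(x_0,\rho)$. If $\rho=0$, the only candidate is $x_0$. Otherwise move the origin to $x_0$, and put $a_i=x_i/\|x_i\|$, or $a_i=0$ if $x_i=0$. For a unit vector $q$,
\[
\|\rho q-x_i\|^2=t_i(\ip{a_i}q),\qquad\text{where}\quad t_i(z)=\rho^2+\|x_i\|^2-2\rho\|x_i\|z .
\]
Let $h=\eps^{1/s}$, and take $g_h$ and $B=h^{s-3}$ from Lemma~\ref{lem:smooth}. Fix a smooth $\chi:\R\to[0,1]$ that is $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. With $t=t_i(z)$, define
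\[
\phi_i(z)=\chi(t/\rho^2)\,\big(1+\psi_i(g_h(t))\big)-1 .
\]

We claim that $\phi_i$ is $O(B)$-smooth on $[-1,1]$. It equals $-1$ where $t\le\rho^2/2$. Elsewhere, $t\ge(\|x_i\|-\rho)^2$ implies
\[
|t_i'(z)|=2\rho\|x_i\|\le2\rho^2+2\rho\sqrt t\le7t .
\]
So, for $j\le3$, the $j$th derivatives in $z$ of both $\chi(t/\rho^2)$ and $g_h(t)$ are $O(B^{j/3})$. The chain and product rules give the claim.

Since $1+\psi_i\ge0$, we have $G(q)\le F_S(\rho q)+O(\eps)$ for every unit vector $q$. At $q=p^*/\rho$ all squared distances are at least $\rho^2$, so every cutoff equals $1$ and $G(p^*/\rho)\ge F_S(p^*)-O(\eps)$. Apply Theorem~\ref{thm:sphere} with $m=\lceil h^{-2}\rceil$, so that $Bm^{-3/2}\le h^s=\eps$. By part (a), some $q\in Q$ has $F_S(\rho q)\ge F_S(p^*)-O(\eps)$. We return the candidate with the largest value of $F_S$. Each call takes time $(|S|m)^{O(m)}=(1/\eps)^{O(\eps^{-2/s})}$.
\end{proof}

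The same bound holds for estimating the KDE distance. Sample equally many points from $X^+$ and $X^-$, and scan twice, with the scores $\pm y$ and then $\mp y$. We can also answer the algorithmic question of~\cite{PP}.

\begin{corollary}\label{cor:cover}
For every standard kernel, with probability $0.9$ we can construct an $O(\eps)$-cover of $(X,K)$ of size $N=(Lr/\eps)^{O(L^2r^2/\eps^2)}$ in time $O(dN)$.
\end{corollary}
\begin{proof}
Collect all candidates of the above procedure, run with $\phi_i=0$ and $m=\lceil(Lr/\eps)^2\rceil$. By Lemmas~\ref{lem:sample} and~\ref{lem:anchor}, it suffices to cover a query $p$ whose nearest point in $S$ is the origin, at one of the distances $\rho>0$ that we try. Then $\|x_i\|\le2\|p-x_i\|$, so for a unit vector $q$,
\[
|K(p,x_i)-K(\rho q,x_i)|\le L\,\frac{\big|\|p-x_i\|^2-\|\rho q-x_i\|^2\big|}{\|p-x_i\|}\le4Lr\,|\ip{a_i}{p/\rho-q}| .
\]
Average over $i$ and use Theorem~\ref{thm:sphere}(b).
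\end{proof}

\section{A Lower Bound on Scan Time for Kernels of Every Order}

By ETH we mean that 3SAT on $n$ variables has no bounded-error randomized algorithm with run time $2^{o(n)}$. Let $\mc(\Gamma)$ be the largest fraction of the edges of a multigraph $\Gamma$ that lie in a cut. We reduce from the following known result.

\begin{theorem}[\cite{IPZ,Din,PY,BK}]\label{thm:cut}
Under ETH there are constants $\delta_0,C_0>0$ such that no randomized algorithm estimates $\mc(\Gamma)$ within $\delta_0$, for regular multigraphs $\Gamma$ of bounded degree on $m$ vertices, in time $2^{m/\log^{C_0}m}$.
\end{theorem}

This combines the sparsification lemma, Dinur's PCP of quasi-linear size, and the linear-size reductions to Max-Cut of bounded degree. We say that a problem \emph{needs time $2^{\tilde\Omega(\eps^{-c})}$} if, for some constant $C$, no randomized algorithm solves it in time $\poly(n,d)\cdot2^{\eps^{-c}/\log^C(1/\eps)}$. To prove this under ETH, it suffices to turn $\Gamma$, in polynomial time, into an instance whose value, known within $\eps=\Theta(m^{-1/c})$, determines $\mc(\Gamma)$ within $\delta_0$.

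We first extract from the kernel a function that is nearly largest at one known point and has small integrals.

\begin{lemma}\label{lem:gadget}
Let $K$ be standard, with $\omega_3(h)=O(h^s)$ and $\omega_4(h)=\Omega(h^s)$ for some $s\in(0,3]$. For each $\delta\in(0,1)$ there are constants $\kappa\in(0,1/2)$ and $C_1$ for which the following holds. Given a small $h$, in time $\poly(1/h)$ we can find $0<\theta\le t_0\le\poly(1/h)$ and a sign such that $\beta=\pm\Delta_\theta^4g$ has $b:=\beta(t_0)=\Theta(h^s)$ and, with $I=[(1-\kappa)t_0,\infty)$,
\begin{itemize}
\item[(i)] $|\beta(t)|\le(1+\delta)b$ for all $t\in I$, and
\item[(ii)] $|\int_J\beta|\le C_1bht_0$ for every bounded interval $J\subset I$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $(t_0,\theta)$ within a factor $1+\delta/2$ of the supremum of
\[
\Lambda(t,\theta)=\frac{|\Delta_\theta^4g(t)|}{\max(h,\theta/t)^4},\qquad t,\theta>0,
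\]
and choose the sign so that $b>0$. Let $h'=\max(h,\theta/t_0)$. The supremum is at least $\omega_4(h)/h^4=\Omega(h^{s-4})$. On the other hand $b\le2\omega_3(h')=O((h')^s)$. Since $s<4$, it follows that $h'=O(h)$ and $b=\Theta(h^s)$. By the Lipschitz property and the bound on the critical radius, every such pair has $t_0$ and $\theta$ between $1/\poly(1/h)$ and $\poly(1/h)$. On this range $\Lambda$ is $\poly(1/h)$-Lipschitz, so a grid search finds a suitable pair.

For $t\in I$ we have $\max(h,\theta/t)\le h'/(1-\kappa)$. So $|\beta(t)|\le(1+\delta/2)(1-\kappa)^{-4}b$, which gives (i) for small $\kappa$. For (ii), the integral of $\Delta_\theta(\Delta_\theta^3g)$ over $J$ telescopes to two integrals of $\Delta^3_\theta g$ over subintervals of $I$ of length $\theta$. So its absolute value is at most $2\theta\,\omega_3(2h')=O(bht_0)$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $K$ be as in Lemma~\ref{lem:gadget}, and let $D=\kde_{X^+}-\kde_{X^-}$ with $|X^+|=|X^-|$. Under ETH, estimating either $\sup D$ or $\sup|D|$ within $\eps$ needs time $2^{\tilde\Omega(\eps^{-2/s})}$.
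\end{theorem}
\begin{proof}
Let $\Gamma$ have $m$ vertices, and orient its edges arbitrarily. Apply Lemma~\ref{lem:gadget} with $\delta=\delta_0/10$ and $h=\kappa\delta^2/(3C_1\sqrt m)$. Put $\rho^2=\kappa t_0/3$ and $\lambda=\rho^2/\sqrt m$. By (ii), the average of $\beta$ over any subinterval of $I$ of length at least $\delta\lambda$ has absolute value at most $\delta b$.

\medskip\noindent\textbf{An ideal objective.}
For each edge $ij$, sign $\sigma\in\{-1,1\}$ and dilation $\alpha\in[0,1]$, define a point of $\R^m$ and an offset by
\[
x=\frac{\alpha\rho}4(e_j-e_i),\qquad o=t_0-\rho^2-\|x\|^2-\alpha\lambda\sigma\ \in\ [(1-\kappa)t_0,\,t_0].
\]
Queries are pairs $(p,z)\in\R^m\times\R^N$, where $N$ is chosen below. Write $p=\rho y/\sqrt m$ and $t_*=t_0+\|p\|^2+\|z\|^2-\rho^2$. Then
\begin{equation}\label{eq:T}
T:=\|p-x\|^2+\|z\|^2+o=t_*+\alpha\lambda\Big(\frac{y_i-y_j}2-\sigma\Big),
\end{equation}
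and $T\in I$ because $T\ge o$. With $ij$ a uniformly random edge, let
\[
\Phi(p,z)=\E_{ij}\ \sum_{\sigma=\pm1}\ \int_0^1\beta(T)\,d\alpha .
\]
By (i), each integral has absolute value at most $(1+\delta)b$. By \eqref{eq:T}, it is the average of $\beta$ over an interval of length $\lambda|\frac{y_i-y_j}2-\sigma|$. So its absolute value is at most $\delta b$ unless $|\frac{y_i-y_j}2-\sigma|<\delta$. We claim that
\begin{equation}\label{eq:gap}
b\,(\mc(\Gamma)-2\delta)\le\sup\Phi\le\sup|\Phi|\le b\,(\mc(\Gamma)+3\delta).
\end{equation}

For the lower bound, let $y\in\{-1,1\}^m$ be a maximum cut and let $z=0$, so that $t_*=t_0$. Each cut edge has one integral equal to $b$. All other integrals are at least $-\delta b$.

For the upper bound, take any query. Call an edge \emph{good} if $|\frac{y_i-y_j}2-\sigma|<\delta$ for some $\sigma$; this sign is then unique. If a fraction $f$ of the edges are good, then $|\Phi|\le b(f+2\delta)$. Choose $\zeta$ uniformly from $[0,1]$, and color vertex $i$ by the parity of $\lfloor y_i/2+\zeta\rfloor$. Each good edge is cut with probability at least $1-\delta$. So $f\le\mc(\Gamma)+\delta$, which proves \eqref{eq:gap}.

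\medskip\noindent\textbf{The point sets.}
Restrict $\alpha$ to $\{1/N,2/N,\dots,1\}$. For each triple $(ij,\sigma,\alpha)$, each $l\in\{0,\dots,4\}$ and each $k\in\{1,\dots,N\}$, take $\binom4l$ copies of the point
\[
\big(x,\ \sqrt{o+l\theta}\;e_k\big)\in\R^m\times\R^N .
\]
Put them in $X^+$ or $X^-$ according to the sign of the coefficient of $g(t+l\theta)$ in $\beta(t)$. The coefficients of each sign have total absolute value $8$, so $|X^+|=|X^-|$.

The squared distance from this point to $(p,z)$ is $T+l\theta-2\sqrt{o+l\theta}\,z_k$. If $z=0$, the distance is $\sqrt{T+l\theta}$. Otherwise, since $T\ge\|z\|^2$, it differs from $\sqrt{T+l\theta}$ by at most $2\sqrt{5t_0}\,|z_k|/\|z\|$. The average of this over $k$ is $O(\sqrt{t_0/N})$. As $\alpha$ varies the point moves with speed $O(\sqrt{t_0})$, so restricting $\alpha$ to the grid changes distances by $O(\sqrt{t_0}/N)$. Hence, for all queries,
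\[
|D-\Phi/16|=O\big(L\sqrt{t_0/N}\big).
\]
This is at most $\delta b/16$ for some $N=\poly(m)$, even after we round coordinates to $O(\log m)$ bits. By \eqref{eq:gap}, an estimate of $\sup D$ or $\sup|D|$ within $\eps=\delta b/16=\Theta(m^{-s/2})$ determines $\mc(\Gamma)$ within $5\delta<\delta_0$.
\end{proof}

We can now match Theorem~\ref{thm:upper} for every kernel to which it applies.

\begin{theorem}\label{thm:lower}
Let $K$ be any standard kernel of order $s\in(0,3]$. Under ETH, scanning needs time $2^{\tilde\Omega(\eps^{-2/s})}$, even if all scores are $\pm\psi$ for one fixed $\psi$. If $s<3$, or if $K$ is the triweight kernel, we can take $\psi(y)=y$, and the bound also holds for the KDE distance.
\end{theorem}
\begin{proof}
A scan estimates $\sup F_X$, since we can evaluate $F_X$ at its output. With scores $\pm y$ on $X^\pm$ we have $F_X=D/2$. So Theorem~\ref{thm:linear} gives the result whenever $\omega_4(h)=\Omega(h^s)$. We checked this for the triweight kernel in Section~\ref{sec:prelim}.

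Suppose $s<3$, and let $E$ be the shift by $\theta$. The identity
\[
(E^2-1)^3-8(E-1)^3=(E^2+4E+7)(E-1)^4
\]
gives $\omega_3(h)\le\frac18\omega_3(2h)+\frac32\omega_4(h)$. Iterating $j$ times,
\[
\omega_3(2^{-j}h)\le8^{-j}\omega_3(h)+2\omega_4(h).
\]
The left side is $\Omega(2^{-js}h^s)$, and the first term on the right is $O(2^{-3j}h^s)$. Taking $j$ to be a large constant shows that $\omega_4(h)=\Omega(h^s)$.

Now suppose $s=3$. In Lemma~\ref{lem:smooth} we have $B=1$, so $g$ is a uniform limit of functions whose second derivatives are locally uniformly bounded. Thus $g$ is continuously differentiable on $(0,\infty)$. It is positive somewhere and tends to $0$, so $g'(t_1)<0$ for some rational $t_1$. Take the score
\[
\psi(y)=\tfrac16\big(y-g(t_1)\big)_+^3 .
\]
Then $\tilde g=\psi\circ g$ is the profile of a standard kernel $\tilde K$. It is within $O(h^3)$ of $\psi\circ g_h$, whose third derivative is $O(t^{-3})$ almost everywhere. So $\tilde K$ has $\omega_3(h)=O(h^3)$. For small $\theta$ we have $\Delta^4_\theta\tilde g(t_1-\theta)=\tilde g(t_1-\theta)=\Theta(\theta^3)$, so $\tilde K$ has $\omega_4(h)=\Omega(h^3)$. Scanning $K$ with the scores $\pm\psi$ is the same as scanning $\tilde K$ with linear scores, and Theorem~\ref{thm:linear} applies.
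\end{proof}

\section{A Lower Bound on the KDE Distance for the Gaussian Kernel}

For the Gaussian kernel, Theorem~\ref{thm:lower} uses a nonlinear score. We show that linear scores still need time exponential in a power of $1/\eps$. In place of a narrow peak we use a quartic term, which makes the coordinates of the query nearly equal in absolute value.

\begin{theorem}\label{thm:gauss}
Under ETH, estimating the KDE distance within $\eps$ for $K(p,x)=e^{-\|p-x\|^2}$ needs time $2^{\tilde\Omega(\eps^{-1/2})}$.
\end{theorem}
\begin{proof}
Let $w=2\cosh z-2$ and $\gamma(z)=w-w^2/6$. Comparing Taylor coefficients gives $z^2\le w\le z^2+w^2/12$. Also $w\le z^2e^{z^2/12}$ and $e^{z^2}-1\ge z^2e^{z^2/2}$. Using $z^2e^{-z^2/3}\le3/e$, we get for all $z$
\begin{equation}\label{eq:gamma}
-\tfrac1{2e}(e^{z^2}-1)\le\gamma(z)\le z^2-z^4/12 .
\end{equation}
Near $0$ the upper bound is an equality up to $O(z^6)$. For a regular multigraph $\Gamma$ on $m$ vertices and a small constant $\delta$, define on $\R^m$
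\[
J(p)=e^{-\|p\|^2}\Big(\sum_{i=1}^m\gamma(p_i)+\delta\E_{ij}\gamma(p_i-p_j)\Big).
\]
The function $\gamma$ is a linear combination of $e^{kz}$ for $k=-2,\dots,2$, and $e^{-\|p\|^2+\ip vp}=e^{\|v\|^2/4}K(p,v/2)$. So $J$ is a linear combination of Gaussian kernels with total absolute weight $O(m)$, of which the edge terms have $O(\delta)$.

Write $p=\sqrt{\tau/m}\,y$ with $\frac1m\sum_iy_i^2=1$, and let $\zeta^2=\frac1m\sum_i(y_i^2-1)^2$. Then $\sum_ip_i^4=\tau^2(1+\zeta^2)/m$. The sign vector $\bar y\in\{-1,1\}^m$ of $y$ has $\frac1m\|y-\bar y\|^2\le\zeta^2$. Since $\Gamma$ is regular, the seminorm $\nu(v)=(\E_{ij}(v_i-v_j)^2)^{1/2}$ is at most $2\|v\|/\sqrt m$. Therefore
\[
\nu(y)^2\le\nu(\bar y)^2+(\nu(y)+\nu(\bar y))\,\nu(y-\bar y)\le4\,\mc(\Gamma)+8\zeta .
\]
Using \eqref{eq:gamma} and $8\delta\tau\zeta-\tau^2\zeta^2/12\le192\delta^2$, we obtain
\[
J(p)\le\tau e^{-\tau}+\frac{e^{-\tau}}m\Big(4\delta\tau\,\mc(\Gamma)-\frac{\tau^2}{12}+192\delta^2\Big).
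\]
As $m\to\infty$ the maximizer of the right side tends to $\tau=1$, the unique maximizer of $\tau e^{-\tau}$. For a lower bound, evaluate $J$ at $\tau=1$, with $y$ a maximum cut. Together these give
\begin{equation}\label{eq:J}
e\cdot\sup J=1+\frac1m\Big(4\delta\,(\mc(\Gamma)+\mathrm{err})-\frac1{12}+o(1)\Big),\qquad0\le\mathrm{err}\le48\delta .
\end{equation}
Since $\sum_i(e^{p_i^2}-1)\le e^{\|p\|^2}$, the left inequality of \eqref{eq:gamma} gives $J\ge-\frac1{2e}-O(\delta)$. So $\sup|J|=\sup J$ for small $\delta$ and large $m$.

Choose a constant $C$ so that $J/(Cm)$ has total absolute weight at most $1$. Round its $O(m)$ weights towards zero to multiples of $1/N$, where $N=m^4$. Represent the positive and negative weights by repeated points in $X^+$ and $X^-$. Pad both sets to size $N$ with distinct integer multiples of $e_1$; these points contribute $O(1/N)$ to any query. Then $\kde_{X^+}-\kde_{X^-}$ is within $O(m^{-3})$ of $J/(Cm)$ everywhere. By \eqref{eq:J}, for small $\delta$, an estimate of the KDE distance within a suitable $\eps=\Theta(m^{-2})$ determines $\mc(\Gamma)$ within $\delta_0$.
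\end{proof}

The exact exponent of the Gaussian KDE distance, between $1/2$ and $2/3$, remains open.

\end{document}
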